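\documentclass{amsart}
\usepackage[letterpaper, margin=1.3in]{geometry}
\usepackage{amssymb, mathtools, enumitem}

\newcommand{\bC}{\mathbb{C}}
\newcommand{\bP}{\mathbb{P}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bq}{\mathbf{q}}
\newcommand{\tF}{\widetilde{F}}
\newcommand{\tu}{\widetilde{u}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\rank}{rank}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\title{Toric Calabi-Yau 3-folds satisfying the generalized WDVV equations}
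\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the toric Calabi-Yau 3-folds with a compact divisor whose prepotential, after adding a function of mass parameters, satisfies the generalized WDVV equations of Marshakov, Mironov and Morozov. Either the mirror curve is elliptic or hyperelliptic, or the 3-fold resolves $\bC^3/\bZ_8$ with weights $(1,2,5)$. For all other 3-folds we bound from below the number of variables of any solution that contains the prepotential.
\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

\subsection{Historical background and motivation}

\subsubsection{The generalized WDVV equations}
The Witten-Dijkgraaf-Verlinde-Verlinde (WDVV) equations say that the third derivatives of a function define an associative product. In the theory of Frobenius manifolds \cite{Dub96}, one matrix of third derivatives is constant and serves as the metric. Marshakov, Mironov and Morozov \cite{MMM96} dropped this requirement. For a function $\Phi$ and constant vector fields $u,v,w$, write $\Phi_{uvw}=\partial_u\partial_v\partial_w\Phi$, and let $\Phi_u$ be the Hessian matrix of $\partial_u\Phi$.

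\begin{definition}\label{def:WDVV}
A holomorphic function $\Phi$ on a domain in $\bC^n$ is a \emph{WDVV solution} if $\det\Phi_w\not\equiv0$ for some $w$, and
$$
\Phi_u\Phi_w^{-1}\Phi_v=\Phi_v\Phi_w^{-1}\Phi_u
$$
for all $u,v,w$, wherever $\Phi_w$ is invertible.
\end{definition}

\subsubsection{Seiberg-Witten prepotentials}
The prepotential of a Seiberg-Witten theory is defined by the periods of a family of curves. It was shown in \cite{MMM96,MMM97,MMM00} to be a WDVV solution for four-dimensional theories with a classical gauge group and fundamental matter, and for the pure five-dimensional $SU(N)$ theory. Here the masses count as variables, and a suitable function of the masses alone is added. The proof combines Krichever's residue formula \cite{Kri94} with an ``algebra of forms'', which is associative because the curves are hyperelliptic. For the non-hyperelliptic curves of the Calogero-Moser system, associativity and the equations fail \cite{MMM00}.

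The problem of deciding when this algebra is associative, and when the equations hold, was raised in \cite[Section 2]{MMM97}. Later work gave a sufficient condition, namely that the number of moduli should match the number of points in the residue formula \cite{Mar02}. It also gave more examples: simply-laced gauge groups \cite{IY98}, perturbative five-dimensional theories \cite{HM02}, bi-elliptic curves \cite{BMMM06} and $SU(2)$ quivers \cite{GM13}. A failure of the matching condition does not by itself disprove the equations, since a cubic form has many presentations as a sum of residues.

\subsubsection{Toric Calabi-Yau 3-folds}
In this paper we solve the problem for all five-dimensional theories defined by toric Calabi-Yau 3-folds. Let $\cX$ be such a 3-fold, semi-projective and with toric diagram a lattice polygon $\Delta$. Its \emph{mirror curves} are the curves in $(\bC^*)^2$ with Newton polygon $\Delta$. By local mirror symmetry \cite{CKYZ99,FLZ20}, their prepotential at large radius is the genus-zero Gromov-Witten potential of $\cX$ on $H^2(\cX)$, up to normalization, quadratic terms and a function of the masses. The usual non-equivariant WDVV equations put no constraint on a Calabi-Yau 3-fold. In contrast, those of Definition \ref{def:WDVV} are nontrivial relations among its curve counts. We work with periods throughout, and no proof below uses mirror symmetry.

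\subsection{Statement of the main results}
Suppose that $\Delta$ has $g\ge1$ interior and $b$ boundary lattice points, and put $r=g+b-3$. A mirror curve $C$ has genus $g$ and a divisor $P$ of $b$ punctures. The moduli space $\cM$ has $r$ flat coordinates: the \emph{Coulomb moduli} $a_1,\dots,a_g$ and the \emph{masses} $m_1,\dots,m_{b-3}$. The periods determine the prepotential $F(a,m)$ only up to a function of the masses (Section \ref{sect:periods}). We leave this function free. We also let it depend on further masses $s_1,\dots,s_k$ on which the curve does not depend, and we call these \emph{spectators}.

\begin{definition}\label{def:property}
The polygon $\Delta$ has the \emph{WDVV property} if, on some nonempty open set, $F(a,m)+\varphi(m,s)$ is a WDVV solution for some $k\ge0$ and some holomorphic function $\varphi$. It has the \emph{strict} WDVV property if one can take $k=0$.
\end{definition}

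\subsubsection{The classification}
We write $\cong$ for equivalence under $GL_2(\bZ)\ltimes\bZ^2$. We say that $\Delta$ has \emph{width two} if it is equivalent to a polygon in $\bR\times[-1,1]$. Two triangles play a special role:
$$
3\Sigma=\conv\{(0,0),(3,0),(0,3)\},\qquad \Upsilon=\conv\{(-1,-1),(2,0),(0,2)\}.
$$

\begin{theorem}\label{thm:main}
A lattice polygon $\Delta$ with $g\ge1$ has the WDVV property if and only if it has width two, or $\Delta\cong3\Sigma$, or $\Delta\cong\Upsilon$. In these cases the solution exists near a general point of $\cM$, with at most two spectators.
\end{theorem}

The first two cases are exactly those in which $C$ is elliptic or hyperelliptic. The triangle $\Upsilon$ is the toric diagram of $\bC^3/\bZ_8$ with weights $(1,2,5)$, and its mirror curve is a smooth plane quartic. So there is exactly one non-hyperelliptic example. For $g\ge2$ we also decide when spectators can be avoided.

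\begin{theorem}\label{thm:strict}
Let $g\ge2$. Then $\Delta$ has the strict WDVV property if and only if either $\Delta\cong\Upsilon$, or $\Delta$ has width two and no edge of lattice length two has its midpoint on the line through the interior lattice points.
\end{theorem}

\subsubsection{The algebra of forms}
The necessity in Theorem \ref{thm:main} comes from a statement about arbitrary curves. It allows poles of any order, as they occur in four-dimensional theories.

\begin{theorem}[See Theorem \ref{thm:forms}]
Let $C$ be a non-hyperelliptic curve of genus $g\ge3$, let $P$ be an effective divisor of degree at least $3$, and let $e,q\in H^0(K_C+P)$ have no common zero. If the residue couplings of $(C,e,q)$ come from a commutative associative algebra, then either $P$ is a fiber of a trigonal pencil, or $C$ is a plane quartic and $P$ is a line section.
\end{theorem}

The point is that associativity forces a long linear strand in the resolution of the curve embedded by $K_C+P$, so that Green's $K_{p,1}$ theorem \cite{Green84} applies. The closest earlier result concerns canonical curves. De Poi and Zucconi \cite{DZ08} (see also \cite{BCN11}) showed that the apolar cubic of a canonical curve is a Fermat cubic exactly for trigonal curves and plane quintics. The triangle $\Upsilon$ also appears, under the name $\Upsilon_2$, as an exceptional case for the syzygies of toric surfaces \cite{CCDL16}.

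\subsubsection{The number of missing variables}
When the equations fail, one may try to restore them by adding variables that do couple to the Coulomb moduli. Let
$$
\nu=g-h^0(K_C-P)
$$
be the number of conditions that the punctures impose on holomorphic differentials.

\begin{theorem}[See Theorem \ref{thm:bound} and Lemma \ref{lem:Upsilon}]
Suppose that $g\ge3$ and $C$ is not hyperelliptic. A WDVV solution that restricts to $F+\varphi(m)$ on an affine subspace has at least $r+\nu-2$ variables. Moreover, $\nu\ge3$ unless $\Delta\cong\Upsilon$.
\end{theorem}

For example, the rectangle $[0,M]\times[0,N]$ describes the linear quiver with gauge group $SU(N)^{M-1}$. For $M,N\ge3$ it needs at least $2M+2N-10$ additional variables.

\subsection{Future works}
Theorem \ref{thm:strict} leaves out the sixteen polygons with $g=1$. All of them have the WDVV property, but we do not decide in each case whether a spectator is needed. It would also be interesting to have a version of Theorem \ref{thm:forms} for Prym varieties. In that setting only some holomorphic differentials correspond to moduli, as in \cite{IY98,BMMM06}.

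\subsection{Outline of the paper}
Section \ref{sect:setup} describes the mirror curves and their prepotential. Section \ref{sect:residues} expresses third derivatives by residues. The obstructions are proved in Section \ref{sect:obstruction}. In Section \ref{sect:solutions} we construct the solutions and finish the proofs of Theorems \ref{thm:main} and \ref{thm:strict}. The appendix proves two known results in the form in which we use them.

\section{Geometric setup}\label{sect:setup}
In this section, we collect the facts on mirror curves that we need and define the prepotential. The ground field is $\bC$.

\subsection{Mirror curves}\label{sect:curves}
Let $f(X,Y)$ be a nondegenerate Laurent polynomial with Newton polygon $\Delta$, and put $x=\log X$, $y=\log Y$. The following facts are standard; see \cite{Kho77,CC12}. The closure $C$ of $\{f=0\}$ in the toric surface of $\Delta$ is a smooth curve of genus $g$. It meets the boundary in a reduced divisor $P$ of degree $b$, and an edge of lattice length $l$ carries $l$ punctures. Write $K=K_C$ and $L=K+P$. The map
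\begin{equation}\label{eqn:forms}
h\longmapsto \frac{h\,dx}{Y\partial_Yf}
\end{equation}
identifies the Laurent polynomials supported on $\Delta$, modulo $f$, with $H^0(L)$. It identifies those supported in the interior of $\Delta$ with $H^0(K)$. In particular $h^0(L)=r+2$.

The residues of $(dx,dy)$ at a puncture $p$ form the primitive inner normal $n_p$ of its edge. Since $C\setminus P$ is embedded in the torus, $dx$ and $dy$ have no common zero as sections of $L$.

Let $\Delta^\circ$ be the convex hull of the interior lattice points. The next lemma is well known (cf.\ \cite{CC12}).

\begin{lemma}\label{lem:width}
If $\Delta^\circ$ is two-dimensional, then $g\ge3$ and $C$ is not hyperelliptic. Otherwise $\Delta$ has width two or $\Delta\cong3\Sigma$, and $C$ is elliptic or hyperelliptic.
\end{lemma}

\begin{proof}
In the first case $\Delta^\circ$ contains a unimodular triangle, so the canonical map is birational by \eqref{eqn:forms}. If $g=1$, the claim is read off from the list of the sixteen reflexive polygons \cite{PRV00}.

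Suppose that the interior lattice points are $(1,0),\dots,(g,0)$ with $g\ge2$. If $\Delta$ contained a lattice point $(i,j)$ with $|j|\ge2$, the triangle with vertices $(1,0),(2,0),(i,j)$ would contain a fourth lattice point. That point would be interior to $\Delta$ and off the horizontal axis, which is impossible. So $\Delta\subset\bR\times[-1,1]$, and $X$ has degree two on $C$.
\end{proof}

\subsection{Periods and the prepotential}\label{sect:periods}
Let $\cB$ be the space of nondegenerate $f$ up to scalars. For a tangent vector $u$ of $\cB$, let $\tu$ be a local lift to the universal curve, and set
$$
\omega_u:=\iota_{\tu}(dx\wedge dy)\big|_C=\frac{\partial_uf\,dx}{Y\partial_Yf}.
$$
This identifies the tangent space of $\cB$ with $H^0(L)$. The orbits of the torus $(\bC^*)^2$ have tangent space $\langle dx,dy\rangle$. For a cycle $\gamma$ on $C\setminus P$, the $1$-form $u\mapsto\oint_\gamma\omega_u$ is a fiber integral of a closed form, so it is closed. Choose cycles $A_i,B_i$ on $C\setminus P$ that give a symplectic basis of $H_1(C;\bZ)$. Locally on $\cB$ there are then functions $a_i$, $a_i^D$ and $t_p$ ($p\in P$) with
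$$
da_i(u)=\oint_{A_i}\omega_u,\qquad da^D_i(u)=\frac1{2\pi\sqrt{-1}}\oint_{B_i}\omega_u,\qquad dt_p(u)=\Res_p\omega_u .
$$
Up to sign, $t_p$ is the logarithm of the coordinate of $p$ on its boundary divisor.

Fix $t_p$ for two punctures on non-parallel edges. This defines a local slice $\cM$ for the torus action, of dimension $r$, with tangent space
$$
T\cM\cong H^0(L)/\langle dx,dy\rangle .
$$
The masses $m_1,\dots,m_{b-3}$ are the $t_p$ for all but one of the other punctures. A differential is determined by its residues and $A$-periods, so $(a,m)$ are coordinates on $\cM$. A vector field $u$ is constant in these coordinates exactly when $\omega_u$ has constant residues and $A$-periods. We call $u$ a \emph{Coulomb direction} if it kills the masses, that is, if $\omega_u\in H^0(K)$. Since the period matrix is symmetric, there is locally a function $F$ with
$$
\partial F/\partial a_i=a_i^D .
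$$
This is the \emph{prepotential}.

The torus acts on $a_i,a_i^D,t_p$ by translations. So passing to another slice changes the masses by an affine transformation, and adds affine functions of the masses to $a_i$ and $a_i^D$. Definition \ref{def:property} is therefore independent of the slice. All arguments below apply to every choice of the cycles.

\section{Third derivatives and residues}\label{sect:residues}
In this section, we restate the WDVV equations pointwise and describe the third derivatives of $F$.

\subsection{Frobenius forms}
A symmetric trilinear form on a finite-dimensional vector space $W$ is a \emph{Frobenius form} if it equals $\varepsilon(uvw)$ for some commutative, associative, unital product on $W$ and some $\varepsilon\in W^*$ such that the pairing $\varepsilon(uv)$ is nondegenerate. A direct sum of Frobenius forms is a Frobenius form.

\begin{lemma}\label{lem:Frobenius}
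A function $\Phi$ is a WDVV solution if and only if $\Phi_{uvw}$ is a Frobenius form at a general point.
\end{lemma}

\begin{proof}
Let $\Phi_{w_0}$ be invertible. The equations say that the operators $\Phi_{w_0}^{-1}\Phi_u$ commute. Then $uv:=\Phi_{w_0}^{-1}\Phi_uv$ is commutative and associative with unit $w_0$, and $\Phi_{uvw}=\varepsilon(uvw)$ for $\varepsilon(u)=\Phi_{w_0w_0u}$. Conversely, for a Frobenius form, $\Phi_w^{-1}\Phi_u$ is multiplication by $w^{-1}u$, and these operators commute.
\end{proof}

\subsection{The residue formula}\label{sect:formula}
We will apply the residue formula to two different pairs of differentials, so we state it in the following setting. Consider a family of compact Riemann surfaces $C$ over a small polydisc $U$, with a nonempty set $P$ of disjoint sections. Let $\be,\bq$ be closed $1$-forms on the total space, holomorphic except for logarithmic poles along $P$. Let $e,q\in H^0(K+P)$ be their restrictions to a fiber, and put
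$$
\theta_u:=\iota_{\tu}(\be\wedge\bq)\big|_C\in H^0(K+P).
$$
We make two assumptions:
\begin{enumerate}[label=(\roman*)]
\item $e$ and $q$ have no common zero as sections of $K+P$;
\item for every constant vector field $u$ on $U$, the residues and $A$-periods of $\theta_u$ are constant.
\end{enumerate}
Let $Z(e)$ be the zero divisor of $e$ as a section of $K+P$. It may contain punctures. Define
$$
T_{e,q}(u,v,w):=\sum_{p\in Z(e)}\Res_p\frac{\theta_u\theta_v\theta_w}{e\,q}.
$$

\begin{proposition}[cf.\ \cite{Kri94,MMM00}]\label{prop:residue}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item There is a function $\tF$ on $U$ with $\tF_{uvw}=T_{e,q}(u,v,w)$.
\item If $\theta_w$ is holomorphic and $\oint_{A_j}\theta_w=\delta_{ij}$, then
$$
T_{e,q}(u,v,w)=\frac1{2\pi\sqrt{-1}}\,\partial_u\oint_{B_i}\theta_v .
$$
\end{enumerate}
\end{proposition}

A proof is given in Appendix \ref{appdx:residue}. For the mirror curves over $\cM$ and a Coulomb direction $a$, part (b) gives
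\begin{equation}\label{eqn:Coulomb}
F_{auv}=T_{dx,dy}(a,u,v).
\end{equation}
These third derivatives are unaffected by $\varphi$. Conversely, a function with the same derivatives $F_{auv}$ equals $F+\varphi(m)$ up to a quadratic polynomial.

\subsection{The residue pairing}\label{sect:pairing}
Now let $C$ be any smooth projective curve of genus $g\ge1$, and $P$ any effective divisor of degree $b\ge3$. Put $L=K+P$ and $r=g+b-3$. Let $e,q\in H^0(L)$ have no common zero. Define
$$
R=\bigoplus_{n\ge0}H^0(nL),\qquad J=R/(e,q),\qquad \xi(\sigma)=\sum_{p\in Z(e)}\Res_p\frac{\sigma}{e\,q}\quad\text{for }\sigma\in H^0(K+2L).
$$
Since $\deg L\ge2g+1$, the bundle $L$ is very ample and $R$ is generated in degree one, by Castelnuovo's theorem. The ring $R$ is Cohen-Macaulay, so $e,q$ is a regular sequence. Riemann-Roch gives $\dim J_1=r$ and $\dim J_2=g$.

The functional $\xi$ vanishes on $eH^0(K+L)$, because the integrand then has no poles on $Z(e)$. It vanishes on $qH^0(K+L)$ by the residue theorem. So the \emph{residue couplings}
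$$
\xi(auv),\qquad a\in H^0(K),\quad u,v\in J_1,
$$
are well defined. For a mirror curve with $(e,q)=(dx,dy)$ we have $J_1=T\cM$, and \eqref{eqn:Coulomb} reads $F_{auv}=\xi(auv)$.

\begin{lemma}\label{lem:pairing}
\leavevmode
\begin{enumerate}[label=(\alph*)]
\item The pairing $H^0(K)\times J_2\to\bC$, $(a,\sigma)\mapsto\xi(a\sigma)$, is perfect.
\item If $\tau\in H^0(K+L)$ and $\xi(\tau v)=0$ for all $v\in H^0(L)$, then $\tau=e\alpha+q\beta$ for unique $\alpha,\beta\in H^0(K)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Z=Z(e)$, viewed as a scheme. For any line bundle $N$, the residue defining $\xi$ pairs $H^0(N|_Z)$ perfectly with $H^0((K+2L-N)|_Z)$. Since $\deg Z>2g-2$, the space $H^0(K)$ injects into $H^0(K|_Z)$.

(a) As $H^1(L)=0$, the restriction $H^0(2L)\to H^0(2L|_Z)$ is onto. So the pairing has no kernel in $H^0(K)$, and both spaces have dimension $g$.

(b) The image of $H^0(L)$ in $H^0(L|_Z)$ has dimension $h^0(L)-1=\deg Z-g$. Its annihilator has dimension $g$ and contains $qH^0(K)|_Z$, so it equals this space. Hence $\tau-q\beta$ vanishes on $Z$ for a unique $\beta$.
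\end{proof}

\section{Obstructions to the WDVV equations}\label{sect:obstruction}
In this section, we show that associativity restricts the curve, and we find the polygons that meet the restriction. We then measure by how much the equations fail.

\subsection{Associativity and syzygies}
Let $C\subset\bP^N$ be a smooth curve embedded by a complete linear system $|L|$. Put $K_{p,1}(C,L)=\Tor_p(R,\bC)_{p+1}$, where $\Tor$ is taken over $\Sym H^0(L)$. We use the following case of the $K_{p,1}$ theorem.

\begin{theorem}[{\cite[Theorem 3.c.1]{Green84}}]\label{thm:Green}
If $N\ge4$, $\deg C\ge N+3$ and $K_{N-2,1}(C,L)\ne0$, then $C$ lies on a surface of minimal degree $N-1$.
\end{theorem}

Such a surface is a rational normal scroll, possibly a cone, or the Veronese surface in $\bP^5$ \cite{EH87}.

\begin{theorem}\label{thm:forms}
In the setting of Section \ref{sect:pairing}, suppose that $g\ge3$ and $C$ is not hyperelliptic. Suppose there are a commutative associative unital algebra $W$, a linear surjection $\pi:W\to J_1$, and functionals $\varepsilon_a\in W^*$ such that
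$$
\xi\big(a\,\pi(u)\,\pi(v)\big)=\varepsilon_a(uv)\qquad\text{for all }a\in H^0(K),\ u,v\in W.
$$
Then either $b=3$ and $h^0(P)=2$, or $g=3$ and $P\in|K|$. In both cases $\nu=2$.
\end{theorem}

\begin{proof}
\emph{Step 1: an algebra structure on $J_1$.}
The set $I$ of $u\in W$ with $\varepsilon_a(uv)=0$ for all $a,v$ is an ideal, and it contains $\ker\pi$. So $W/I$ is a quotient of the vector space $J_1$. Let $B$ be the product algebra $W/I\times\bC^{\,r-\dim W/I}$, and lift $J_1\to W/I$ to a linear isomorphism $J_1\cong B$. If $\sum_iu_iv_i=0$ in $B$, then $\sum_i\xi(au_iv_i)=0$ for all $a$. By Lemma \ref{lem:pairing}(a),
\begin{equation}\label{eqn:quadrics}
\ker(\Sym^2J_1\to B)\subset\ker(\Sym^2J_1\to J_2).
\end{equation}

\emph{Step 2: a linear syzygy.}
Let $S=\Sym J_1$. The graded rings $J$ and $A=\bC\oplus Bt\oplus Bt^2\oplus\cdots$ are quotients of $S$ by ideals $I_J$ and $I_A$ that contain no linear forms. The element $t$ is a nonzerodivisor of $A$, and $A/tA$ is a polynomial ring in $r-1$ variables modulo the square of its maximal ideal. That square has a linear resolution. Hence $I_A$ is generated by quadrics and $\Tor^S_{r-1}(A,\bC)_r\ne0$. By \eqref{eqn:quadrics}, $I_A\subset I_J$.

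For a homogeneous ideal $I'\subset S$ generated in degrees at least two, the Koszul complex gives
$$
\Tor_p^S(S/I',\bC)_{p+1}=\ker\big(\Lambda^{p-1}S_1\otimes I'_2\to\Lambda^{p-2}S_1\otimes S_3\big).
$$
This space grows with $I'$. Therefore $\Tor^S_{r-1}(J,\bC)_r\ne0$. Since $e,q$ is a regular sequence, $R$ and $J$ have the same graded Betti numbers, and so $K_{r-1,1}(C,L)\ne0$.

\emph{Step 3: the surface.}
The bundle $L$ embeds $C$ in $\bP^N$ with $N=r+1\ge4$ and $\deg C=N+g$. By Theorem \ref{thm:Green}, $C$ lies on a scroll or on the Veronese surface.

In the first case the ruling induces a map $C\to\bP^1$ of some degree $d$, and $d\ge3$ because $C$ is not hyperelliptic. A general fiber $D$ spans a line, so $h^0(L-D)=h^0(L)-2$. By Riemann-Roch, $h^0(D-P)=d-2$. But $\deg(D-P)=d-b\le d-3$. On a curve of positive genus, an effective line bundle with more sections than its degree is trivial. Thus $D\sim P$ and $d=b=3$. Clifford's theorem gives $h^0(P)=2$, so $h^0(K-P)=g-2$.

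In the second case $C$ is a smooth plane curve of degree $d\ge4$, and $L=\cO_C(2)$. Then $\cO_C(P)=\cO_C(5-d)$, which forces $d=4$. Hence $P\in|K|$ and $h^0(K-P)=1=g-2$.
\end{proof}

\subsection{The exceptional polygon}

\begin{lemma}\label{lem:Upsilon}
Let $C$ be a mirror curve and suppose that $\Delta^\circ$ is two-dimensional. If $\nu\le2$, then $\Delta\cong\Upsilon$.
\end{lemma}

\begin{proof}
The canonical map is an embedding, so $\nu=2$ and the punctures map to $b$ distinct points of a line. Clifford's theorem for $K-P$ gives $g-3\le(2g-2-b)/2$, with equality only if $P\in|K|$. Thus either $b=3$, or $b=4$ and $g=3$.

The coordinates of the canonical map are indexed by the lattice points of $\Delta^\circ$. Those that are nonzero at a puncture $p$ form the set $S_p$ on which $n_p$ is minimal. So $S_p$ is a vertex of $\Delta^\circ$, or the set of lattice points of an edge. Let $S=\bigcup_pS_p$. A coordinate indexed by $S$ vanishes at only one point of the line, so every element of $S$ lies in at least $b-1$ of the $S_p$. No element lies in all of them, because the $n_p$ span $\bR^2$ and sum to zero. Hence $S$ is the disjoint union of the sets $S\setminus S_p$. At least two of these are nonempty, since no $S_p$ is empty.

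Suppose three are nonempty, say $v_i\in S\setminus S_{p_i}$ for $i=1,2,3$. Then $S_{p_i}$ contains the other two $v_j$. So the $S_{p_i}$ are three distinct edges that meet pairwise, and $\Delta^\circ$ is the triangle $v_1v_2v_3$. A fourth puncture $p$ would have all three vertices in $S_p$, so $b=3$. Then $\Delta$ is a triangle with primitive edges and the same normals as the smaller lattice triangle $\Delta^\circ$. This is impossible.

So exactly two of the sets are nonempty, and the other $b-2$ punctures have $S_p=S$. Then $S$ is an edge of $\Delta^\circ$, and these punctures are exactly the punctures of a parallel edge of $\Delta$. It follows that $\Delta$ is a triangle with edges of lattice lengths $1,1,b-2$. Its interior contains a lattice segment parallel to the last edge, so $b-2\ge2$. Therefore $b=4$ and $g=3$.

Place the last edge from $(0,0)$ to $(2,0)$. By Pick's formula the third vertex may be taken to be $(l,4)$. Here $l$ is odd, and after a shear $l=\pm1$. For $l=1$ the interior lattice points are collinear. For $l=-1$ we get the image of $\Upsilon$ under $(i,j)\mapsto(j,2-i-j)$.
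\end{proof}

\subsection{A lower bound on the number of variables}
We need a refinement of Noether's theorem, which is proved again in Appendix \ref{appdx:Noether}.

\begin{lemma}[\cite{Gie92}]\label{lem:Noether}
On a non-hyperelliptic curve of genus $g\ge3$ there are $\eta_1,\eta_2,\eta_3\in H^0(K)$ with $\sum_i\eta_iH^0(K)=H^0(2K)$.
\end{lemma}

\begin{theorem}\label{thm:bound}
Suppose that $\Delta^\circ$ is two-dimensional. Let $\Phi$ be a WDVV solution in $n$ variables. Suppose that near the point $C$ of $\cM$, the pullback of $\Phi$ by an affine map has the form $F+\varphi(m)$. Then $n\ge r+\nu-2$.
\end{theorem}

\begin{proof}
We use Strassen's rank condition \cite{Str83}, in the form given by Ottaviani \cite{Ott07}. Let $\Psi$ be a symmetric trilinear form on a space $W$, and let $\eta\in W^3$. Define a bilinear form on $W^3$ by
$$
\Psi^\eta(u,v)=\sum\operatorname{sgn}(ijk)\,\Psi(\eta_i,u_j,v_k),
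$$
where $(i,j,k)$ runs over the permutations of $(1,2,3)$. For a Frobenius form this is $\varepsilon((\eta\times u)\cdot v)$, in vector product notation. Its kernel contains $W\eta$, which has dimension $\dim W$ if $\eta_1$ is invertible. By semicontinuity, $\rank\Psi^\eta\le2\dim W$ for every $\eta$. Again by semicontinuity, the third derivative of $\Phi$ satisfies this bound at every point.

Take $\eta$ as in Lemma \ref{lem:Noether}, and $(e,q)=(dx,dy)$. Pulling back to $\cM$, we find that the form $\xi((\eta\times u)\cdot v)$ on $J_1^3$ has rank at most $2n$. Let $N\subset H^0(L)^3$ be the preimage of its kernel. The rank is then $3(r+2)-\dim N$, and we now bound $\dim N$.

Let $u\in N$. By Lemma \ref{lem:pairing}(b),
$$
\eta\times u=e\alpha+q\beta
$$
for unique $\alpha,\beta\in H^0(K)^3$. The dot product with $\eta$ gives $e(\eta\cdot\alpha)+q(\eta\cdot\beta)=0$. Hence $\eta\cdot\alpha=q\gamma$ and $\eta\cdot\beta=-e\gamma$ for some $\gamma\in H^0(K-P)$. Here $\alpha,\beta,\gamma$ depend linearly on $u$, and we count in three stages.
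\begin{itemize}
\item The section $\gamma$ lies in a space of dimension $g-\nu$.
\item If $\gamma=0$, then $\alpha$ and $\beta$ lie in the kernel of $\eta\cdot{}:H^0(K)^3\to H^0(2K)$. This kernel has dimension $3g-(3g-3)=3$.
\item If $\alpha=\beta=0$, then $\eta\times u=0$. The $\eta_i$ have no common zero, so $u=\rho\eta$ with $\rho\in H^0(P)$. This space has dimension $b+1-\nu$.
\end{itemize}
Altogether $\dim N\le(g-\nu)+6+(b+1-\nu)=r+10-2\nu$. Therefore $2n\ge2r+2\nu-4$.
\end{proof}

\begin{remark}
For $[0,M]\times[0,N]$ with $M,N\ge3$ we have $h^0(K-P)=(M-3)(N-3)$, so $\nu=2M+2N-8$. For comparison, the equivariant quantum cohomology of $\cX$ satisfies the WDVV equations in $\chi(\cX)=r+g+1$ variables. When $\nu=g$, for instance when $b>2g-2$, the bound of Theorem \ref{thm:bound} is only three less than this.
\end{remark}

\section{Construction of the solutions}\label{sect:solutions}
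In this section, we construct a solution for each polygon in Theorem \ref{thm:main}. We work near a general point of $\cM$.

\subsection{Polygons of width two}\label{sect:width2}
We follow the method of \cite{MMM97,MMM00}, which uses differentials that are odd under the hyperelliptic involution. The spectators arise from the ends of the polygon.

Let $\Delta\subset\bR\times[-1,1]$, and write
$$
f=f_+(X)Y+f_0(X)+f_-(X)Y^{-1}.
$$
An edge of lattice length two from height $-1$ to height $1$ will be called a \emph{crossing edge}. Let $k\le2$ be the number of crossing edges.

\begin{proposition}\label{prop:width2}
The polygon $\Delta$ has the WDVV property with $k$ spectators.
\end{proposition}

\begin{proof}
For general $f$, the roots of $f_+f_0f_-$ in $\bC^*$ are simple. The roots of $f_0^2-4f_+f_-$ in $\bC^*$ are then simple as well, because $C$ is smooth. Define a multivalued function $z$ on $C$ and a rational function $\lambda(X)$ by
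$$
\exp(2z)=\frac{f_+Y^2}{f_-},\qquad \lambda=\frac{f_0^2}{f_+f_-}=4\cosh^2z .
$$
Put $\ell'=X\partial_X\log\lambda$ and $\ell_u=\partial_u\log\lambda$, the latter taken at fixed $X$. Both are rational functions of $X$. They are regular at $0$ and $\infty$, and have at most simple poles at the roots of $f_+f_0f_-$.

\emph{Step 1: the residue formula.}
Let $P'\subset C$ be the preimage under $X$ of $0$, $\infty$ and the roots of $f_+f_-$. We apply Section \ref{sect:formula} to $(C,P')$ with $(\be,\bq)=(dz,-dx)$.

The form $dx$ has poles over $0$ and $\infty$, and $dz$ has poles over the roots of $f_+f_-$. The remaining zeros of $dx$ are ramification points, where $\sinh z$ is a local coordinate. This proves assumption (i).

The involution $Y\mapsto f_-/(f_+Y)$ acts on the whole family, and $dx\wedge dz$ is the odd part of $dx\wedge dy$. So $\theta_u$ is the odd part of $\omega_u$, and its residues are constant. The even part of $\omega_u$ is pulled back from a logarithmic form on $\bP^1$ with constant residues, so all its periods are constant. This proves assumption (ii). It also shows that $\partial_u\oint_{B_i}\theta_v=\partial_u\oint_{B_i}\omega_v$.

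Holomorphic differentials are odd. So by Proposition \ref{prop:residue}, $T:=T_{dz,-dx}$ is the third derivative of a function $\tF=F+\varphi_0(m)$.

\emph{Step 2: descent to $\bP^1$.}
We have $dz=\frac12\coth z\cdot\ell'\,dx$ and $\theta_u=-\frac12\coth z\cdot\ell_u\,dx$. Therefore
$$
-\frac{\theta_u\theta_v\theta_w}{dz\,dx}=\frac14\Theta,\qquad
\Theta:=\frac{\lambda}{\lambda-4}\cdot\frac{\ell_u\ell_v\ell_w}{\ell'}\cdot\frac{dX}{X}.
$$
Let $\Gamma^\circ$ be the zero scheme of $\ell'$ in $\bC^*$. On $\Gamma^\circ$ we have $\lambda\ne0,4,\infty$, and the part of $Z(dz)$ over $\bC^*$ is an unramified double cover of $\Gamma^\circ$. It contributes $\varepsilon(\ell_u\ell_v\ell_w)$ to $T$, where
$$
\varepsilon(h)=\frac12\sum_{p\in\Gamma^\circ}\Res_p\frac{\lambda}{\lambda-4}\cdot\frac{h}{\ell'}\cdot\frac{dX}{X}.
$$
The pairing $\varepsilon(h_1h_2)$ on the algebra $\cO(\Gamma^\circ)$ is nondegenerate.

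Next consider $X=0$; the point $X=\infty$ is treated in the same way. Let $i_+,i_0,i_-$ be the lowest exponents in $f_+,f_0,f_-$. Then $\lambda$ has order $\delta=2i_0-i_+-i_-$ at $0$, and $\ell'(0)=\delta$. By convexity, $\delta\le1$.
\begin{itemize}
\item If $\delta<0$, then $dz$ has poles over $0$, and there is no contribution.
\item If $\delta=1$, then $\Theta$ is regular at $0$, and there is no contribution.
\item If $\delta=0$, then $\Delta$ has a crossing edge at this end. For general $f$ we have $\lambda(0)\ne4$. Also $\ell'$ has a simple zero at $0$, because $(i_0+1,0)\in\Delta$. The contribution is $\frac12\Res_0\Theta$, the residue at a pole of order at most two. As a cubic polynomial in $u=v=w$, it is divisible by $\ell_u(0)^2$.
\end{itemize}
In the last case $\ell_u(0)$ is a nonzero multiple of the residue of $\theta_u$ at a point over $0$. This residue is $d\mu_0(u)$ for a linear function $\mu_0$ of the masses. Let $E\subset\{0,\infty\}$ be the set of ends with a crossing edge. We have shown that at each point
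\begin{equation}\label{eqn:split}
T(u,u,u)=\varepsilon(\ell_u^3)+\sum_{j\in E}d\mu_j(u)^2\,\kappa_j(u)
\end{equation}
for some linear forms $\kappa_j$.

\emph{Step 3: coordinates.}
We claim that
\begin{equation}\label{eqn:iso}
T\cM\to\cO(\Gamma^\circ)\oplus\bC^E,\qquad u\mapsto\big(\ell_u|_{\Gamma^\circ},(d\mu_j(u))_{j\in E}\big)
\end{equation}
is an isomorphism. The function $\ell'$ has $|\Delta\cap\bZ^2|-3=r$ poles, and its zero scheme in $\bP^1$ is $\Gamma^\circ\sqcup E$. So both sides have dimension $r$.

If $u$ is in the kernel, then $\ell_u/\ell'$ has no poles and is constant. Subtracting from $u$ a multiple of the rescaling of $X$, we get a tangent vector of $\cB$ that fixes $\lambda$. It fixes all roots, so it rescales $f_+,f_0,f_-$ at constant rates $c_+,c_0,c_-$ with $2c_0=c_++c_-$. This is a rescaling of $Y$ and of $f$. So $u$ is tangent to a torus orbit, and hence $u=0$.

\emph{Step 4: the solution.}
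Let $\Phi=\tF+\sum_{j\in E}s_j\mu_j^2$. By \eqref{eqn:split},
$$
\Phi_{uuu}=\varepsilon(\ell_u^3)+\sum_{j\in E}d\mu_j(u)^2\,(\kappa_j+6\,ds_j)(u).
$$
By \eqref{eqn:iso}, the maps $\ell|_{\Gamma^\circ}$, $d\mu_j$ and $\kappa_j+6\,ds_j$ are linear coordinates on the tangent space. The cubic $\alpha^2\beta$ is the coefficient of $\epsilon$ in $(\alpha+\beta\epsilon/3)^3\in\bC[\epsilon]/(\epsilon^2)$. So $\Phi_{uvw}$ is a Frobenius form for the algebra $\cO(\Gamma^\circ)\times(\bC[\epsilon]/(\epsilon^2))^k$, and Lemma \ref{lem:Frobenius} applies.
\end{proof}

\begin{proposition}\label{prop:needed}
If $g\ge2$ and $k\ge1$, then $\Delta$ does not have the strict WDVV property.
\end{proposition}

\begin{proof}
We may assume that $0\in E$. A Coulomb direction $a$ varies $f$ by a Laurent polynomial $h(X)$ supported in the interior of $\Delta$, and $\ell_a=2h/f_0$. By \eqref{eqn:split},
$$
F_{auv}=\varepsilon(\ell_a\ell_u\ell_v)+\frac13\sum_{j\in E}\kappa_j(a)\,d\mu_j(u)\,d\mu_j(v).
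$$
Computing $\Res_0\Theta$ shows that $\kappa_0(a)$ is a nonzero multiple of the coefficient in $h$ of the lowest interior monomial. The same holds for $\kappa_\infty$ and the highest interior monomial, if $\infty\in E$.

Let $a'$ and $a''$ be the directions given by the lowest and the highest interior monomial. These monomials differ because $g\ge2$. Let $u_0$ be the vector with $d\mu_0(u_0)=1$ whose other components in \eqref{eqn:iso} vanish. Since $\ell_{a''}$ is a unit on $\Gamma^\circ$, the kernel of the matrix $F_{a''}$ is $\bC u_0$.

Suppose that the third derivative of $F+\varphi(m)$ is a Frobenius form $\varepsilon'(uvw)$ at a general point. Then $\bC u_0$ is the annihilator of $a''$, so it is an ideal. Thus $vu_0=\chi(v)u_0$ for a linear form $\chi$, and
$$
\tfrac13\kappa_0(a')\,d\mu_0(v)=F_{a'u_0v}=\chi(a')\chi(v)\varepsilon'(u_0).
$$
Taking $v=u_0$ gives $\chi(a')\varepsilon'(u_0)\ne0$. Taking $v=a'$ gives $\chi(a')^2\varepsilon'(u_0)=0$, a contradiction.
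\end{proof}

\subsection{The triangle $3\Sigma$}

\begin{proposition}\label{prop:cubic}
The triangle $3\Sigma$ has the WDVV property with one spectator.
\end{proposition}

\begin{proof}
Here $r=7$. Denote the torus coordinates by $X_1,X_2$. Choose the slice so that one of the two fixed punctures is the point at infinity of the line $X_1+X_2=0$. Then
$$
f=c+h_1+h_2+(X_1+X_2)h_2',
$$
where $h_1$ is a linear form and $h_2,h_2'$ are quadratic forms. Put $X=X_1+X_2$ and $Y=X_2/X_1$. This substitution does not depend on $f$, and $dx\wedge dy=d\log X_1\wedge d\log X_2$. So it preserves the differentials $\omega_u$. We have
$$
(1+Y)^2f=c(1+Y)^2+X(1+Y)h_1(1,Y)+X^2h_2(1,Y)+X^3h_2'(1,Y).
$$
Write this as $f_+Y^2+f_0Y+f_-$. The $f_+,f_0,f_-$ are cubics in $X$ whose coefficients of $X^2$ and $X^3$ are arbitrary. For general $f$ their nine roots are distinct. Moreover $f_0^2-4f_+f_-$ is $X^2$ times a quartic with nonzero constant term. The roots of the quartic are distinct, since $C$ has genus one.

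Steps 1 and 2 of the proof of Proposition \ref{prop:width2} apply over $X\ne0$, and the end $X=\infty$ is of type $\delta=0$. At $X=0$, the functions $\lambda-4$ and $\ell'$ have zeros of order exactly two, and $\ell_u=O(X^2)$. So $\Theta$ is regular there, and \eqref{eqn:split} holds with $E=\{\infty\}$.

The function $\ell'$ has nine poles, so $\Gamma^\circ$ has length $9-2-1=6$. Thus both sides of \eqref{eqn:iso} have dimension $7$. For $u$ in the kernel, $\ell_u/\ell'$ is again constant. Rescaling $X$ is the torus action $(X_1,X_2)\mapsto(tX_1,tX_2)$. After subtracting a multiple of it, $u$ rescales $f_+,f_0,f_-$. The three rates are equal, because $f_+(0)=f_-(0)=f_0(0)/2$. So $u=0$, and Step 4 finishes the proof.
\end{proof}

\subsection{The triangle $\Upsilon$}
Here there is no hyperelliptic involution. Instead we move the residues off the curve, into the plane that contains it.

\begin{proposition}\label{prop:quartic}
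The triangle $\Upsilon$ has the strict WDVV property.
\end{proposition}

\begin{proof}
We have $g=3$ and $b=r=4$, so there is one mass $m$. Fixing the punctures on the two primitive edges gives the slice
$$
f=\frac1{XY}+h,\qquad h=X^2+Y^2+c_1XY+c_2X+c_3Y+c_4 .
$$
The other two punctures are the roots of $X^2+c_1XY+Y^2$, so $c_1$ is a function of $m$. Put
$$
G=1+XYh,\qquad E_1=h+Y\partial_Yh,\qquad E_2=h+X\partial_Xh .
$$
Then $C$ is the plane quartic $G=0$, with $\partial_YG=XE_1$ and $\partial_XG=YE_2$. In terms of $\varpi=dX/\partial_YG$ and $h_u=\partial_uh$, we have
$$
dx=E_1\varpi,\qquad dy=-E_2\varpi,\qquad \omega_u=h_u\varpi .
$$
The form $dx$ has a pole at every puncture, so
$$
T_{dx,dy}(u,v,w)=-\sum_{G=E_1=0}\Res\frac{h_uh_vh_w\,\varpi}{E_1E_2}.
$$
By Proposition \ref{prop:residue}, this is the third derivative of a function $F+\varphi_0(m)$.

Consider the rational $2$-form
$$
\Omega=\frac{h_uh_vh_w\,dX\wedge dY}{G\,E_1E_2}
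$$
on $\bP^2$. It has at most a simple pole along the line at infinity. The leading forms of $G,E_1,E_2$ are
$$
XY(X^2+c_1XY+Y^2),\qquad X^2+2c_1XY+3Y^2,\qquad 3X^2+2c_1XY+Y^2 .
$$
For general $c_1$ they have simple roots, and no two of them share a root. So $\Gamma=\{E_1=E_2=0\}$ is a subscheme of $\bC^2$ of length four. It is disjoint from $C$, because $C$ is smooth.

Take the residue of $\Omega$ along the conic $E_1=0$, which is smooth for general $f$, and apply the residue theorem on the conic. There are three disjoint groups of poles.
\begin{itemize}
\item The points with $G=0$ contribute $\pm T_{dx,dy}(u,v,w)$, by the antisymmetry of the Grothendieck residue.
\item The points of $\Gamma$ contribute $\varepsilon(h_uh_vh_w)$, where $\varepsilon$ is the Grothendieck residue on $\cO(\Gamma)$ twisted by the unit $1/G$. The pairing defined by $\varepsilon$ is nondegenerate, by local duality \cite[Chapter 5]{GH78}.
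\item The two points at infinity are at most simple poles, so their residues depend only on the leading forms. The quadratic part of $h_u$ is $(\partial_uc_1)XY$. So they contribute $\psi(m)\,dm(u)\,dm(v)\,dm(w)$ for some function $\psi$.
\end{itemize}
The last term is the third derivative of a function of $m$. Hence, for a suitable $\varphi$,
$$
(F+\varphi(m))_{uvw}=\pm\,\varepsilon(h_uh_vh_w).
$$

It remains to see that $u\mapsto h_u|_\Gamma$ is an isomorphism from $T\cM$ to $\cO(\Gamma)$. Since $\Gamma$ is a complete intersection of two conics, the polynomials of degree at most two map onto $\cO(\Gamma)$ with kernel $\langle E_1,E_2\rangle$. The $h_u$ range over $\langle1,X,Y,XY\rangle$. This is a complement to the kernel, because the coefficients of $(X^2,Y^2)$ in $E_1$ and $E_2$ are $(1,3)$ and $(3,1)$. Now Lemma \ref{lem:Frobenius} applies.
\end{proof}

\subsection{Proofs of the classification theorems}

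\begin{proof}[Proof of Theorem \ref{thm:main}]
The listed polygons have the WDVV property by Propositions \ref{prop:width2}, \ref{prop:cubic} and \ref{prop:quartic}.

Conversely, let $\Phi=F+\varphi(m,s)$ be a WDVV solution. By Lemma \ref{lem:width}, we may assume that $\Delta^\circ$ is two-dimensional. At a general point, $\Phi_{uvw}=\varepsilon(uvw)$ for an algebra structure on the tangent space $W=T\cM\oplus\bC^k$. Let $\pi:W\to T\cM=J_1$ be the projection. For a Coulomb direction $a$, \eqref{eqn:Coulomb} gives
$$
\varepsilon(auv)=\Phi_{auv}=\xi\big(a\,\pi(u)\,\pi(v)\big).
$$
So Theorem \ref{thm:forms} applies with $\varepsilon_a(u)=\varepsilon(au)$, and $\nu=2$. By Lemma \ref{lem:Upsilon}, $\Delta\cong\Upsilon$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:strict}]
By Theorem \ref{thm:main}, only $\Upsilon$ and the polygons of width two need to be considered. The first is covered by Proposition \ref{prop:quartic}. The others are covered by Proposition \ref{prop:width2} if there is no crossing edge, and by Proposition \ref{prop:needed} if there is one.
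\end{proof}

\appendix
\section{Deferred proofs}

\subsection{Proof of Proposition \ref{prop:residue}}\label{appdx:residue}
Write $\rho_p(u)=\Res_p\theta_u$ for $p\in P$. These are constants. So are the residues of $e$ and $q$, because $\be$ and $\bq$ are closed.

\emph{Reduction to $Z(e)\cap P=\emptyset$.}
A change of $(\be,\bq)$ by $SL_2(\bC)$ preserves the $\theta_u$. We claim that it changes $T_{e,q}$ by $\sum_pc_p\,\rho_p(u)\rho_p(v)\rho_p(w)$ with constant $c_p$. It is enough to check generators.

For $(e,q)\mapsto(q,-e)$ this is the residue theorem, since the poles of $\theta_u\theta_v\theta_w/(eq)$ outside $Z(e)\cup Z(q)$ are simple poles at punctures. For $(e,q)\mapsto(e,q+ce)$, the integrand changes by $-c\,\theta_u\theta_v\theta_w/(q(q+ce))$. This is regular on $Z(e)\setminus P$ and has at most simple poles on $Z(e)\cap P$.

Such a change affects neither (a) nor (b). So we may assume that $e$ has a nonzero residue at every puncture.

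\emph{The variation of $\theta_v$.}
Let $u^\circ$ be the lift of $u$ with $\be(u^\circ)=0$, which is defined away from $Z(e)$. Near a puncture, $\be$ is a constant multiple of $d\log\zeta$ for a fiber coordinate $\zeta$, and $u^\circ$ is the derivative at fixed $\zeta$. Let $\vartheta$ be the Lie derivative of $\theta_v$ along $u^\circ$. It is a meromorphic differential on $C$ with
$$
\oint_\gamma\vartheta=\partial_u\oint_\gamma\theta_v .
$$
By assumption (ii), $\vartheta$ is holomorphic at the punctures and has zero $A$-periods.

Near a point of $Z(e)$, choose a holomorphic lift $\tu$ and a holomorphic fiberwise primitive $h$ of $\theta_v$. Then $u^\circ=\tu-\be(\tu)/e$, where $1/e$ is a vertical vector field. Also $\theta_u=\be(\tu)q-\bq(\tu)e$. Hence $\vartheta=d(u^\circ h)$ and
$$
u^\circ h=\tu h-\be(\tu)\frac{\theta_v}{e}=-\frac{\theta_u\theta_v}{e\,q}+\text{holomorphic}.
$$
In particular $\vartheta$ has no residues, so it has a primitive $H$ on the surface cut along the $A$- and $B$-cycles. Moreover $T_{e,q}(u,v,w)=-\sum_{p\in Z(e)}\Res_pH\theta_w$. The Riemann bilinear relation for $\vartheta$ and $\theta_w$ now gives
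\begin{equation}\label{eqn:bilinear}
T_{e,q}(u,v,w)=\frac1{2\pi\sqrt{-1}}\sum_j\oint_{A_j}\theta_w\oint_{B_j}\vartheta+\sum_{p\in P}\rho_p(w)H(p).
\end{equation}
This proves (b).

For two punctures $p,p'$, the difference $H(p)-H(p')$ is $\partial_u$ of the integral $\int_{p'}^p\theta_v$, regularized in the coordinates $\zeta$. The coefficients $\oint_{A_j}\theta_w$ and $\rho_p(w)$ in \eqref{eqn:bilinear} are constant, and $\sum_p\rho_p(w)=0$. So $T_{e,q}(u,v,w)=\partial_u\Pi_{v,w}$ for a function $\Pi_{v,w}$ that does not depend on $u$. Then $\partial_{u'}T_{e,q}(u,v,w)$ is symmetric in $u$ and $u'$, and hence in all four arguments. The Poincar\'e lemma gives (a). \qed

\subsection{Proof of Lemma \ref{lem:Noether}}\label{appdx:Noether}
Let $\eta_1$ be general. By the general position theorem \cite[Chapter III]{ACGH85}, its divisor $Z$ consists of $2g-2$ distinct points, any $g-1$ of which are linearly independent in canonical space. Let $V=H^0(K)|_Z$, which has dimension $g-1$. Choose disjoint subsets $Z_2,Z_3\subset Z$ of $g-2$ points each. For $i=2,3$, choose $\eta_i\in H^0(K)$ vanishing on $Z_i$ but not on all of $Z$. Its image in $V$ is unique up to a scalar and has no other zero on $Z$.

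Suppose that $\eta_2\alpha+\eta_3\beta=0$ on $Z$, with $\alpha,\beta\in V$. Then $\alpha$ vanishes on $Z_3$ and $\beta$ vanishes on $Z_2$. So $\alpha=c\eta_3$ and $\beta=c'\eta_2$, and evaluating at a remaining point of $Z$ gives $c+c'=0$. Thus $\eta_2V+\eta_3V$ has dimension $2g-3$. The space $\eta_1H^0(K)$ has dimension $g$ and restricts to zero on $Z$. Hence $\sum_i\eta_iH^0(K)$ has dimension $3g-3$. \qed

\end{document}
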